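\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\Te}{\mathbb T_e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\oU}{\overline U}
\newcommand{\uU}{\underline U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Scaling limits of bisexual Galton--Watson processes\\ without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bisexual Galton--Watson process, the number of couples is a function of the numbers of females and males. Bansaye, Caballero, M\'el\'eard and San Mart\'in proved that these processes, once rescaled, converge to a two-dimensional jump diffusion, provided the limiting L\'evy measures satisfy an integrability condition. We remove that condition entirely, together with the growth restriction on the mating function. The main step is uniqueness in law for the limiting system, with arbitrary L\'evy measures and possibly degenerate Brownian parts. Pathwise uniqueness is false in this generality: it fails for mating with mutual fidelity and stable offspring of index close to~$2$. We prove it under an Osgood condition, which is sharp among regularly varying L\'evy densities of order less than~$2$.
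\end{abstract}

\tableofcontents

\section{Introduction}

The scaling limits of Galton--Watson processes are completely understood. Convergence of the L\'evy--Khintchine triplets of the offspring laws is all that is needed, and the limit is a continuous-state branching process \cite{Gr}. In the bisexual processes of Daley \cite{Da}, offspring are produced by couples, whose number is given by a mating function. There is then no branching property, and Laplace transforms no longer characterize the limit.

Bansaye, Caballero, M\'el\'eard and San Mart\'in \cite{BCMS} studied a model combining sexual and asexual reproduction. Assuming convergence of the triplets, they proved tightness and showed that the limit points solve a system of two stochastic equations. They deduced convergence from pathwise uniqueness. Their main theorem requires the jump measures to have a finite first moment. Its extension under their hypothesis (F6) reaches $u^{-2}du$ near the origin, but excludes every stable measure of index $\alpha\in(1,2)$.

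We prove that convergence holds with no condition on the jump measures, as in the asexual case. We also show that this cannot be obtained from pathwise uniqueness, which fails in one of the two examples of \cite{BCMS} once the moment condition is dropped.

The difficulty is uniqueness in law for a generator $\sum_k a_k(z)\cL_k$, where the rates $a_k$ are Lipschitz and the $\cL_k$ generate spectrally positive L\'evy processes. The results known to us need more structure: monotonicity in dimension one \cite{FL,LP}, affine rates \cite{CPU}, or stable-like kernels (see for instance \cite{LZ}). By Costantini and Kurtz \cite{CK}, it is enough to prove a comparison principle for viscosity solutions. For state-dependent L\'evy measures of order larger than one, comparison is largely an open problem. It is known for operators in L\'evy--It\^o form \cite{BI}, for kernels which are regular in a transport distance \cite{GMS,CLLT}, and for L\'evy--It\^o operators whose measures at different points differ by finite measures \cite{DI}. We prove it for our generator with no regularity, scaling or nondegeneracy assumption on the L\'evy measures.

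\medskip
The model is that of \cite{BCMS}. For $N\ge1$, the chain $Z^N=(F^N,M^N)$ starts in $\mathbb N^2$, where $\mathbb N=\{0,1,\dots\}$, and evolves by
\begin{equation}\label{chain}
Z^N_{n+1}=Z^N_n+\sum_{p=1}^{F^N_n}(\cE^{f,N}_{n,p},0)+\sum_{p=1}^{M^N_n}(0,\cE^{m,N}_{n,p})+\sum_{p=1}^{g_N(F^N_n,M^N_n)}(L^{f,N}_{n,p},L^{m,N}_{n,p}).
\end{equation}
The first two sums describe deaths and asexual births. The third describes sexual reproduction, with mating function $g_N:\mathbb N^2\to\mathbb N$. All the summands and $Z_0^N$ are independent. The summands of the $k$-th sum are copies of a vector $\xi^{k,N}$ with coordinates in $\{-1\}\cup\mathbb N$. If the recursion produces a negative coordinate, it is counted as $0$ in the upper limits of the sums.

\medskip
Section 2 contains the assumptions, the results and two applications. Section 3 proves the convergence, using a uniqueness theorem which is established in a more general setting in Section 4. Section 5 deals with pathwise uniqueness. The appendices collect standard facts on martingale problems and compare the Osgood condition with (F6).

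\section{Main results and applications}

\subsection{Assumptions and statement of convergence}

Let $h=(h_1,h_2)$ be the truncation function $h_i(u)=(-1)\vee(u_i\wedge1)$. The first assumption is Assumption A of \cite{BCMS}, in vector notation.

\medskip\noindent{\bf Assumption A.} \emph{There is a sequence $v_N\to\infty$ and, for $k=1,2,3$, there are a vector $\beta_k$, a positive semidefinite matrix $\Sigma_k$ and a measure $\nu_k$ on $\R_+^2\setminus\{0\}$ integrating $1\wedge|u|^2$, such that
\begin{gather*}
Nv_N\,\E\, h(\xi^{k,N}/N)\to\beta_k,\qquad Nv_N\,\E\,(h_ih_j)(\xi^{k,N}/N)\to(\Sigma_k)_{ij}+\int h_ih_j\,d\nu_k,\\
Nv_N\,\E\,\phi(\xi^{k,N}/N)\to\int\phi\,d\nu_k
\end{gather*}
for every bounded continuous $\phi$ vanishing near $0$.}

\medskip
For $k=1,2$, the $k$-th triplet involves only the $k$-th coordinate. We set $\nu=\nu_1+\nu_2+\nu_3$.

\medskip\noindent{\bf Assumption B.} \emph{There is a locally Lipschitz function $g:\R_+^2\to\R_+$, vanishing exactly on the two axes, such that $g_N(Nz)/N-g(z)\to0$ uniformly over $z\in(\mathbb N/N)^2$ in any bounded set.}

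\medskip
This consists of (B3), (B4) and a local version of (B1) in \cite{BCMS}. Their domination (B2), namely $g(z)\le a(z_1\wedge z_2)+b$, is not assumed.

Set $a_1(z)=z_1^+$, $a_2(z)=z_2^+$ and $a_3(z)=g(z_1^+,z_2^+)$. The limiting system for $Z=(F,M)$ is
\begin{equation}\label{sde}
\begin{split}
Z_t=Z_0+\sum_{k=1}^3\Big\{&\int_0^ta_k(Z_s)\beta_k\,ds+\int_0^t\!\!\int\ind_{\theta\le a_k(Z_{s-})}\,h(u)\,\widetilde\cN^k(ds,d\theta,du)\\
&+\int_0^t\sqrt{a_k(Z_s)}\,dB^k_s+\int_0^t\!\!\int\ind_{\theta\le a_k(Z_{s-})}(u-h(u))\,\cN^k(ds,d\theta,du)\Big\}.
\end{split}
\end{equation}
Here $B^k$ is a planar Brownian motion with covariance $\Sigma_k$, and $\cN^k$ is a Poisson measure on $\R_+\times\R_+\times\R_+^2$ with intensity $ds\,d\theta\,\nu_k(du)$ and compensated version $\widetilde\cN^k$. These six noises are independent.

For a path $z$, let $\tau_R=\inf\{t:|z_t|\vee|z_{t-}|\ge R\}$. Solutions are considered up to the explosion time $\Te=\lim_{R\to\infty}\tau_R$, and are set equal to $\infty$ from then on. The rescaled population is $Y^N_t=(Z^N_{[v_Nt]})^+/N$, with coordinatewise positive parts.

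\begin{thm}\label{main}
Assume {\bf A} and {\bf B}, and let $Z_0^N/N$ converge in law to $Z_0\in\R_+^2$. Then \eqref{sde} has a weak solution $Z$, which is nonnegative and unique in law. Moreover:
\begin{itemize}
\item[(i)] For all but countably many $R$, $Y^N_{\cdot\wedge\tau_R}$ converges in law to $Z_{\cdot\wedge\tau_R}$ in $\D([0,\infty),\R_+^2)$.
\item[(ii)] If $\Te=\infty$ a.s., then $Y^N$ converges in law to $Z$ in $\D([0,\infty),\R_+^2)$. This is the case when $g$ has at most linear growth and $\int_{|u|>1}|u|\,\nu(du)<\infty$.
\item[(iii)] If $g_N(i,j)\le C(N+i+j)$ for all $i,j$ and all large $N$, then $Y^N$ converges in law to $Z$ in $\D([0,\infty),\R_+^2\cup\{\infty\})$, whether or not $Z$ explodes.
\end{itemize}
\end{thm}

In (iii) the state space is the one-point compactification. The bound on $g_N$ holds under Assumption B of \cite{BCMS}. Thus their Assumption C, $\int|u|\,\nu(du)<\infty$, is not needed for convergence.

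Uniqueness in law may fail if $g$ has an interior zero. Let the only nonzero parameter be $\Sigma_3=\mathrm{Id}$, and take $Z_0=(1,1)$ and $g(z)=z_1\wedge z_2\wedge|z-Z_0|$. One solution is constant. Another is a time change of $Z_0+B^3$, because $\int_0^t|B^3_s|^{-1}ds<\infty$. Nor can Lipschitz be replaced by H\"older: with drifts only and $g(z)=z_1+|z_1-1|^\gamma$ near $(1,1)$, one obtains $\dot F=|F-1|^\gamma$, for any $\gamma\in(0,1)$.

\subsection{Strong solutions}

Define the concave increasing function
\[
\Psi(r)=r+\int_{|u|\le1}\big(|u|^2\wedge r|u|\big)\,\nu(du),
\]
and consider the Osgood condition
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\Psi(r)}=\infty .
\end{equation}
It is strictly weaker than (F6), see Appendix B.

\begin{thm}\label{strong}
Let the triplets and $g$ be as in {\bf A} and {\bf B}. If \eqref{osgood} holds, then \eqref{sde} has a pathwise unique strong solution up to $\Te$.
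\end{thm}

Counterexamples already occur in the purely sexual case
\begin{equation}\label{simple}
Z_t=(1,1)+\int_0^t\!\!\int\ind_{\theta\le g(Z_{s-})}\,u\,\widetilde\cN^3(ds,d\theta,du),\qquad \nu=\nu_3 .
\end{equation}

\begin{thm}\label{counter}
\begin{itemize}
\item[(i)] There is $\alpha_0\in(1,2)$ such that, for all $\alpha\in(\alpha_0,2)$, pathwise uniqueness fails for \eqref{simple} with
\begin{equation}\label{fidelity}
g(z)=z_1\wedge z_2,\qquad\nu(du)=u_1^{-1-\alpha}du_1\,\delta_0(du_2)+\delta_0(du_1)\,u_2^{-1-\alpha}du_2 .
\end{equation}
\item[(ii)] Let $\nu(du)=u_1^{-1-\alpha}\ell(u_1)\ind_{u_1\le1}du_1\,\delta_0(du_2)$, where $\alpha<2$ and $\ell$ is positive and continuous on $(0,1]$ and slowly varying at $0$. Then pathwise uniqueness holds for \eqref{simple} for every $g$ as in {\bf B} if and only if \eqref{osgood} holds.
\end{itemize}
\end{thm}

For example, the density $u^{-2}\log^b(e/u)$ satisfies \eqref{osgood} exactly when $b\le0$. We do not determine the best $\alpha_0$, and we do not claim that \eqref{osgood} is necessary outside the class in (ii).

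\subsection{Applications}

\subsubsection{Replacement of couples with heavy-tailed offspring}

Take $g_N(i,j)=i\wedge j$ and $\alpha\in(1,2)$. Let $L$ be centered, with values in $\{-1\}\cup\mathbb N$ and $\PP(L>n)\sim n^{-\alpha}/\alpha$. Let $L^{f,N}$ and $L^{m,N}$ be independent copies of $L$, and $v_N=N^{\alpha-1}$. Without asexual terms, Assumption {\bf A} is the stable limit theorem. If $Z_0^N/N\to(1,1)$, the process converges to the solution of \eqref{simple}--\eqref{fidelity}. For $\alpha$ near $2$, this limit is unique in law but not pathwise.

In that case there is a single rate, and uniqueness in law also follows from a time change. This argument is lost when individuals may also die, with probabilities $p_f/v_N$ and $p_m/v_N$, or reproduce asexually, say with $\cE^{f,N}$ and $\cE^{m,N}$ distributed as $L$. Theorem \ref{main}(ii) gives convergence in these cases too.

\subsubsection{Mass-action mating}

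Take $g_N(i,j)=[ij/N]$, so that $g(z)=z_1z_2$. This function does not satisfy (B2). Theorem \ref{main}(i) gives convergence up to explosion for all reproduction laws satisfying {\bf A}.

\section{Proof of the convergence}

Let $\cL_k$ be the L\'evy generator
\begin{equation}\label{levy}
\cL_k\varphi(z)=\beta_k\cdot\nabla\varphi(z)+\tfrac12\tr(\Sigma_kD^2\varphi(z))+\int\big(\varphi(z+u)-\varphi(z)-h(u)\cdot\nabla\varphi(z)\big)\nu_k(du).
\end{equation}
For an integer $K\ge1$, set $a^K_k(z)=a_k(z_1\wedge K,z_2\wedge K)$ and $\cA^K=\sum_ka_k^K\cL_k$. Correspondingly, truncate \eqref{chain} by replacing $F^N_n$ and $M^N_n$ with $F^N_n\wedge NK$ and $M^N_n\wedge NK$ in the upper limits of the sums. Let $Y^{N,K}_t$ be the truncated chain at time $[v_Nt]$, divided by $N$. We first prove that $Y^{N,K}$ converges, and then remove the truncation. The facts (M1)--(M4) are stated in Appendix A.

\subsection{Tightness and identification}

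The next statement is a version of \cite[Proposition 3.1]{BCMS} for bounded rates.

\begin{prop}\label{tight}
The sequence $(Y^{N,K})_N$ is tight in $\D([0,\infty),\R^2)$, and its limit points solve the martingale problem for $\cA^K$.
\end{prop}

\begin{proof}
Write $Y=Y^{N,K}$, $e_\lambda(z)=e^{i\lambda\cdot z}$ and $\cL_ke_\lambda=\psi_k(\lambda)e_\lambda$. By {\bf A} and the convergence theorem for infinitely divisible laws \cite[VII.2.9]{JS}, we have $Nv_N(\E e_\lambda(\xi^{k,N}/N)-1)\to\psi_k(\lambda)$ locally uniformly. A step from $z$ is a sum of independent terms, of which $N(a_k^K(z)+o(1))$ are copies of $\xi^{k,N}/N$. Hence
\[
q_N(z,\lambda):=v_N\big(\E[e_\lambda(Y_{1/v_N}-z)\mid Y_0=z]-1\big)=\sum_ka_k^K(z)\psi_k(\lambda)+o(1),
\]
uniformly in $z$ and locally uniformly in $\lambda$. The process
\begin{equation}\label{mart}
e_\lambda(Y_t)-\int_0^{[v_Nt]/v_N}q_N(Y_s,\lambda)e_\lambda(Y_s)\,ds
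\end{equation}
is a martingale. So $|\E e_\lambda(Y_T-Y_S)-1|\le(\delta+1/v_N)\sup_z|q_N(z,\lambda)|$ for bounded stopping times $S\le T\le S+\delta$. Averaging over $\lambda$ in a square gives
\[
\limsup_N\,\sup_{S,T}\,\PP(|Y_T-Y_S|\ge b)\le C\delta\sup_{|\lambda|\le C/b}\sum_k|\psi_k(\lambda)| .
\]
Taking $S=0$, $T=\delta\wedge\inf\{t:|Y_t-Y_0|\ge b\}$ and $b\to\infty$ gives compact containment. Letting $\delta\to0$ instead gives Aldous's criterion \cite[VI.4.5]{JS}. Finally, we pass to the limit in \eqref{mart} and use (M1).
\end{proof}

\subsection{Uniqueness and convergence}

\begin{prop}\label{uniq}
For every initial law on $\R_+^2$, the martingale problem for $\cA^K$ has a unique solution. It stays in $\R_+^2$, and a coordinate which reaches $0$ remains there.
\end{prop}

\begin{proof}
Existence is (M2). For the rest we may fix the initial point. Let $\varphi\in C_b^2$ be a nonnegative function of $z_1$ vanishing exactly on $\{z_1\ge0\}$. Then $\cA^K\varphi=0$, so $F$ stays nonnegative, and likewise $M$. On $\R_+^2$, the function $\varphi=1-e^{-z_1}$ satisfies $|\cA^K\varphi|\le C(a_1^K+a_3^K)\le C'\varphi$, by {\bf B}. Gronwall's lemma and (M2) show that the axes are absorbing.

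Start in the open quadrant, and let $\sigma_n$ be the exit time from $(1/n,\infty)^2$, in the sense of (M4). On this set the rates agree with $a_k^K(z_1\vee\frac1n,z_2\vee\frac1n)$, which are bounded, positive and Lipschitz on $\R^2$. By Theorem \ref{wp} below and (M4), the law of $Z_{\cdot\wedge\sigma_n}$ is determined. Let $\sigma=\lim\sigma_n$. On $\{\sigma<\infty\}$, quasi-left continuity shows that $Z_{\sigma_n}\to Z_\sigma$ and that $Z_\sigma$ lies on an axis. Thus the law of $Z_{\cdot\wedge\sigma}$ is determined.

By (M2), it remains to treat initial points on the axes. On an open half-axis only one generator is active. The same argument, with the other two generators replaced by $0$, determines the law until the origin is reached. The origin is absorbing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Concatenating weak solutions of the truncated equations, with $K$ increasing, gives a weak solution of \eqref{sde} up to $\Te$. For $R<K$, any solution stopped at $\tau_R$ solves the stopped martingale problem for $\cA^K$. Its law is therefore determined, by Proposition \ref{uniq} and (M4).

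By Propositions \ref{tight} and \ref{uniq}, $(Y^{N,K})^+$ converges in law to the solution for $\cA^K$. For $R<K$ it agrees with $Y^N$ up to and including $\tau_R$. For all but countably many $R$, stopping at $\tau_R$ is almost surely continuous under the limit law \cite[VI.2.10--12]{JS}. This proves (i), and the convergence in (ii) follows by letting $R\to\infty$. Under the growth and moment conditions of (ii), Gronwall's lemma bounds $\E[(F+M)_{t\wedge\tau_R}\mid Z_0]$ uniformly in $R$, so $\Te=\infty$.

For (iii), put $\|z\|=1+z_1^++z_2^+$. Since $\xi^{k,N}/N\ge h(\xi^{k,N}/N)$ coordinatewise, Assumption {\bf A} and a Taylor expansion give $\E e^{-\lambda\cdot\xi^{k,N}/N}\le1+C|\lambda|/(Nv_N)$ for $\lambda\in[0,1]^2$. Apply this to those coordinates of the current state which are nonnegative. For $\lambda\in[0,1]$, we get
\[
\E\big[e^{-\lambda\|Z^N_{n+1}/N\|}\mid Z^N_n\big]\le e^{-\lambda(1-C/v_N)\|Z^N_n/N\|}.
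\]
So $\exp(-\lambda_n\|Z^N_n/N\|)$, with $\lambda_n=(1-C/v_N)^{[v_Nt]-n}$, is a supermartingale for $n\le v_Nt$. The maximal inequality gives
\[
\limsup_N\PP\big(\exists\, s<s'<t:\ \|Y^N_s\|>R,\ \|Y^N_{s'}\|<R'\big)\le\exp(R'-e^{-Ct}R).
\]
This set of paths is open, so by (i) the same bound holds for $Z$ on $[0,t\wedge\Te)$. Hence $Z_s\to\infty$ as $s\uparrow\Te$ when $\Te<\infty$. Moreover, for a metric on the compactification, the uniform distance on $[0,t)$ between $Y^N$ and $Y^N_{\cdot\wedge\tau_R}$ tends to $0$ in probability as $N\to\infty$ and then $R\to\infty$. The same holds for $Z$, and (iii) follows from (i).
\end{proof}

\section{Uniqueness in law}

\subsection{The martingale problem}

The particular form of the rates plays no role in this section, and the drifts and covariance matrices are arbitrary.

\begin{thm}\label{wp}
Let $\cL_1,\cL_2,\cL_3$ be L\'evy generators \eqref{levy} on $\R^2$. Assume that $\nu_3$ is carried by $\R_+^2$ and that, for $i=1,2$, $\nu_i$ is carried by the $i$-th positive half-axis. Let $a_1,a_2,a_3:\R^2\to(0,\infty)$ be bounded and Lipschitz. Then the martingale problem for $\cA=\sum_ka_k\cL_k$ is well posed.
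\end{thm}

Following \cite{CK}, we compare the largest and the smallest resolvent of the solutions. We use the doubling of variables \cite{CIL,BI}, where the gradient of the penalization has to be controlled. An exponential change of unknown provides an $L^2(\nu)$ bound on increments, which controls the gradient in the mean direction of the small jumps. The equation itself controls it in the direction of the compensating drift. We then find scales at which these two controls suffice. Exponential changes of unknown are classical, and were used for nonlocal Lipschitz estimates in \cite{BLT,DI}. Their role here is analogous to that of the Girsanov cost in the generalized couplings of \cite{KS}.

By (M2) and (M4), it suffices to prove uniqueness for rates which agree with the $a_k$ near a given point. After absorbing constants into the $\cL_k$, we may thus assume that the $a_k$ are $\mathbb Z^2$-periodic and that $|a_k-1|\le1/30$. Then $b_k=a_k/a_3$ is Lipschitz, and
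\begin{equation}\label{close}
b_3=1,\qquad|b_k-1|\le1/14 .
\end{equation}
Changing the $\beta_k$, we also replace $h(u)$ by $u\ind_{|u|\le1}$.

Fix $q>0$ and $f(z)=\cos(\lambda\cdot z+c)$, with $\lambda\in2\pi\mathbb Q^2$ and $c\in\R$. Let $\oU(x)$ and $\uU(x)$ be the supremum and the infimum of $\E\int_0^\infty e^{-qt}f(Z_t)\,dt$ over all solutions started at $x\in\R^2$. These functions are bounded and periodic. We shall prove that $\oU=\uU$. As $q$ and $f$ vary, this determines the one-dimensional marginals, and the theorem follows from (M3).

Write $X[u]=u^TXu$. A pair $(p,X)$ is a \emph{superjet} of $U$ at $x$ if $U(x+u)\le U(x)+p\cdot u+\frac12X[u]+o(|u|^2)$. It is a \emph{subjet} if the reverse inequality holds. For a bounded Borel function $G$, set
\[
I(x,p,X,G)=\sum_kb_k(x)\Big(\beta_k\cdot p+\tfrac12\tr(\Sigma_kX)+\int\big(G(u)-p\cdot u\ind_{|u|\le1}\big)\nu_k(du)\Big).
\]
The next lemma is essentially contained in \cite{CK}.

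\begin{lem}\label{visc}
The function $\oU$ is upper semicontinuous. If $(p,X)$ is a superjet of $\oU$ at $x$, then
\[
a_3(x)\,I\big(x,p,X,\oU(x+\cdot)-\oU(x)\big)\ge q\oU(x)-f(x).
\]
The function $\uU$ is lower semicontinuous and satisfies the reverse inequality for subjets.
\end{lem}

\begin{proof}
As in Proposition \ref{tight}, solutions started in a bounded set form a tight family, whose limit points are solutions. So the supremum is attained and $\oU$ is upper semicontinuous. Let $\varphi\in C_b^2$ satisfy $\varphi\ge\oU$ and $\varphi(x)=\oU(x)$. For an optimal solution from $x$, conditioning at time $t$ gives
\[
\varphi(x)\le\E\int_0^te^{-qs}f(Z_s)\,ds+e^{-qt}\E\varphi(Z_t).
\]
Letting $t\to0$, we obtain $\cA\varphi(x)\ge q\oU(x)-f(x)$.

Given a superjet and $\eps>0$, the polynomial $\varphi_0(x+u)=\oU(x)+p\cdot u+\frac12X[u]+\eps|u|^2$ dominates $\oU$ near $x$. Take $\varphi=\chi\varphi_0+(1-\chi)U_n$, where $U_n\in C_b^2$ decreases to $\oU$ and $\chi$ is a cutoff with small support, equal to $1$ near $x$. Let $n\to\infty$, shrink the support of $\chi$ using Fatou's lemma, and let $\eps\to0$. For $\uU$, replace $f$ by $-f$.
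\end{proof}

\subsection{Doubling of variables}

From now on we assume, for a contradiction, that $\max(\oU-\uU)>0$. For small $\eta>0$, set $\Phi=(e^{\eta\oU}-1)/\eta$. Let $(p,X)$ be a superjet of $\Phi$ at $x$, and write $G=\Phi(x+\cdot)-\Phi(x)$ and $m=e^{\eta\oU(x)}\in[\frac12,2]$. Since $\log(1+t)\le t-t^2/4$ for $|t|<1$,
\[
m\big(\oU(x+\cdot)-\oU(x)\big)=\frac m\eta\log\Big(1+\frac{\eta G}m\Big)\le G-\frac\eta8G^2 .
\]
So $(p/m,X/m)$ is a superjet of $\oU$, and Lemma \ref{visc} gives
\begin{equation}\label{gain}
a_3(x)\,I\big(x,p,X,G-\tfrac\eta8G^2\big)\ge q\Phi(x)-f(x)-C_0\eta,
\end{equation}
with $C_0$ independent of $\eta$. We fix $\eta$ so small that $m_0:=q\max(\Phi-\uU)-C_0\eta>0$, and that $t\mapsto t-\eta t^2/8$ increases on an interval containing all increments of $\Phi$ and $\uU$. Constants $C$ may now depend on $\eta$, but not on the matrix $P$ below.

\begin{lem}\label{doubling}
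Let $P=\mathrm{diag}(P_1,P_2)$, with $P_1\wedge P_2$ large. There are $x,\Delta\in\R^2$, a bounded Borel function $G$ and a finite number $\Gamma\ge\|G\|_{L^2(\nu)}$ with the following properties. Set
\[
p=P\Delta,\qquad J_k=\int\big(G(u)-p\cdot u\ind_{|u|\le1}\big)\nu_k(du),\qquad Q=|\Delta|^2\tr P+|\Delta|(|J_1|+|J_2|).
\]
Then $P[\Delta]\to0$ as $P_1\wedge P_2\to\infty$, and
\begin{gather}
|G(u)-p\cdot u|\le P[u]\quad\text{for all }u,\label{Da}\\
1+\Gamma^2\le CQ,\label{Db}\\
\Big|\sum_kb_k(x)J_k\Big|\le C\big(Q+|p|+\Gamma\sqrt{\tr P}\big).\label{Dc}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1: the maximum point.} Let $M_P=\max_{x,y}\big(\Phi(x)-\uU(y)-\frac12P[x-y]\big)$ and
\[
\Phi^P(z)=\max_x\big(\Phi(x)-P[x-z]\big),\qquad \uU_P(z)=\min_y\big(\uU(y)+P[z-y]\big).
\]
The functions $\Phi^P+P[\cdot]$ and $P[\cdot]-\uU_P$ are convex. The periodic function $\Phi^P-\uU_P$ attains its maximum $M_P$ at some $\bar z$. Apply Jensen's lemma and Alexandrov's theorem \cite[Appendix]{CIL} to $\Phi^P-\uU_P-|\cdot-\bar z|^4$. We obtain points $z_n\to\bar z$ where $\Phi^P$ and $\uU_P$ are twice differentiable, with Hessians satisfying $H_n\le H_n'+o(1)$. Along a subsequence, these converge to matrices with $-2P\le H\le H'\le2P$.

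Let $x_n$ and $y_n$ realize $\Phi^P(z_n)$ and $\uU_P(z_n)$. We may assume $x_n\to x$ and $y_n\to y$. By semicontinuity, $x$ and $y$ realize $\Phi^P(\bar z)$ and $\uU_P(\bar z)$, and $\Phi(x_n)\to\Phi(x)$, $\uU(y_n)\to\uU(y)$. It follows that $\bar z=(x+y)/2$ and that $(x,y)$ realizes $M_P$. Put $\Delta=x-y$. As $P_1\wedge P_2\to\infty$, we have $M_P\to\max(\Phi-\uU)$, and so $P[\Delta]\le4(M_{P/2}-M_P)\to0$.

Set $G_-=\Phi(x+\cdot)-\Phi(x)$ and $G_+=\uU(y+\cdot)-\uU(y)$. Maximality gives
\[
G_-\le G_+,\qquad G_-(u)\le p\cdot u+\tfrac12P[u],\qquad G_+(u)\ge p\cdot u-\tfrac12P[u].
\]
Let $G(u)$ be the point of $[G_-(u),G_+(u)]$ closest to $p\cdot u$. Then \eqref{Da} holds. In particular, $G\in L^2(\nu)$ and the $J_k$ are finite.

\smallskip\emph{Step 2: the two inequalities.} Let $p_n=2P(x_n-z_n)=\nabla\Phi^P(z_n)$, so that $p_n\to p$. For any matrix $A$, write $A'=\mathrm{Id}-A$. Then
\[
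\Phi(x_n+u)\le\Phi^P(z_n+Au)+P[x_n-z_n+A'u],
\]
with equality at $u=0$. Thus $(p_n,A^TH_nA+2A'^TPA')$ is a superjet of $\Phi$ at $x_n$. The case $A=0$ gives $\Phi(x_n+u)-\Phi(x_n)-p_n\cdot u\le P[u]$ for all $u$. We can therefore pass to the limit in \eqref{gain} by Fatou's lemma. We use that $\limsup_n(\Phi(x_n+u)-\Phi(x_n))\le G(u)$ and that $t-\eta t^2/8$ is increasing. The same argument applies at $y_n$, where we also use $H\le H'$. For every $A$, this yields
\begin{align*}
a_3(x)\,I\big(x,p,X_A,G-\tfrac\eta8G^2\big)&\ge q\Phi(x)-f(x)-C_0\eta,&X_A&=A^THA+2A'^TPA',\\
a_3(y)\,I(y,p,Y_A,G)&\le q\uU(y)-f(y),&Y_A&=A^THA-2A'^TPA'.
\end{align*}

\emph{Step 3: the Brownian terms.} The matrices $c(z)=\sum_kb_k(z)\Sigma_k$ have a common range, on which they are uniformly positive definite. Hence $\sigma=c^{1/2}$ is Lipschitz and has constant kernel. Let $B_0=\frac12\tr(c(\bar z)H)$, so that $|B_0|\le C\tr P$. For $t\in\R$, choose $A$ with $A\sigma(x)=(1+t)\sigma(\bar z)$. Then
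\[
\tfrac12\tr(c(x)X_A)\le B_0+2tB_0+C(t^2+|\Delta|^2)\tr P .
\]
The best $t$ gives the bound $B_0-B_0^2/(C\tr P)+C|\Delta|^2\tr P$. At $y$, choose $A$ with $A\sigma(y)=\sigma(\bar z)$, which gives $\frac12\tr(c(y)Y_A)\ge B_0-C|\Delta|^2\tr P$. Define
\[
\Gamma^2=\int G^2d\nu+\frac{B_0^2}{\tr P},\qquad B=B_0+\sum_kb_k(\bar z)\beta_k\cdot p .
\]
Since $|\Delta||p|\le|\Delta|^2\tr P$, the inequalities of Step 2 become
\begin{align*}
B+\sum_kb_k(x)J_k&\ge\frac{q\Phi(x)-f(x)-C_0\eta}{a_3(x)}+\frac{\Gamma^2}C-C|\Delta|^2\tr P,\\
B+\sum_kb_k(y)J_k&\le\frac{q\uU(y)-f(y)}{a_3(y)}+C|\Delta|^2\tr P .
\end{align*}
As $b_3=1$, the left sides differ by at most $CQ$. The two fractions involving $a_3$ are bounded, and their difference is at least $m_0/2-C|\Delta|$. Subtracting gives \eqref{Db}. The same two inequalities give $|B+\sum_kb_k(x)J_k|\le C(1+Q)\le C'Q$. Since $|B|\le C|p|+\Gamma\sqrt{\tr P}$, we obtain \eqref{Dc}.
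\end{proof}

\subsection{Choice of the scales}

For $0<r\le1$, define the vectors with nonnegative coordinates
\[
S=\frac1r\int_{|u|\le r}|u|\,u\,\nu(du),\qquad D^k=\int_{r<|u|\le1}u\,\nu_k(du),\qquad T=S+\sum_kD^k=\int_{|u|\le1}\Big(1\wedge\frac{|u|}r\Big)u\,\nu(du),
\]
and, for $i=1,2$, the numbers
\[
V_i=\int_{|u|\le r}|u|^2\nu_i(du),\qquad E_i=\int_{|u|\le1}\Big(1\wedge\frac{|u|}r\Big)|u|\,\nu_i(du),\qquad s^2=\int(|u|^2\wedge r^2)\,\nu(du).
\]
We have $V_i/r\le E_i\le T_i$. By dominated convergence, $s\to0$ and $rT_i\to0$ as $r\to0$. As functions of $t=\log(1/r)$, $T_i$ and $E_i$ are nondecreasing and locally Lipschitz, with
\begin{equation}\label{deriv}
T_i'=S_i,\qquad E_i'=V_i/r\qquad\text{for a.e. }t.
\end{equation}
Given a sequence $r\to0$ and weights $w_i=w_i(r)$, call the index $i$ \emph{good} if $V_i>0$ and $r^2w_i^2/V_i\to0$ along the sequence.

\begin{lem}\label{scales}
There are a sequence $r\to0$ and weights with $1\vee E_i\le w_i=o(1/r)$ such that one of the following holds along the sequence.
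\begin{itemize}
\item[(I)] For each $i\in\{1,2\}$, either $w_i$ is constant or $i$ is good.
\item[(II)] We have $w_i=\rho T_i\to\infty$ for $i=1,2$, with $\rho=\rho(r)\le1$. Moreover, either some index is good, or $|S_1/T_1-S_2/T_2|\ge1/6$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $E_1$ and $E_2$ both tend to infinity. Set $\rho=\max_iE_i/T_i$ and $w_i=\rho T_i$. If $|S_1/T_1-S_2/T_2|\ge1/6$ for arbitrarily small $r$, then (II) holds. Otherwise, by \eqref{deriv}, $\kappa=T_1/T_2$ satisfies $|(\log\kappa)'|\le1/6$ for a.e.\ large $t$. Note that $w_1=E_1\vee\kappa E_2$, and that $w_1=\kappa E_2$ exactly when $w_2=E_2$. There are two possibilities.

(a) For some $i$, there are arbitrarily small $r$ with $w_i=E_i$ and $V_i/r\ge E_i/6$. Along them $r^2w_i^2/V_i\le6rE_i\to0$, so $i$ is good.

(b) Otherwise $(\log w_1)'\le1/3$ for a.e.\ large $t$. Indeed, the derivative of a maximum is a.e.\ that of a function attaining it. Hence $w_1\le Cr^{-1/3}$. Since $\int^\infty E_1'\,dt=\infty$, there are arbitrarily small $r$ with $V_1/r\ge r^{1/6}$. Along them $r^2w_1^2/V_1\le Cr^{1/6}$, so the index $1$ is good.

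In both cases (II) holds. If only one $E_i$ is unbounded, say $E_1$, take $w_1=E_1$ and let $w_2$ be a large constant. The same alternative, for $i=1$ alone, gives (I). If both are bounded, take both weights constant.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[End of the proof of Theorem \ref{wp}]
All limits are taken along the sequence of Lemma \ref{scales}. Put
\[
d=r+s^2+\sum_{i\text{ good}}\frac{r^2w_i^2}{V_i},\qquad\Lambda=\frac{\sqrt d}{r^2},\qquad P_i=\frac\Lambda{w_i}.
\]
Then $\Lambda\ge r^{-3/2}$, so $P_i\to\infty$. Also
\begin{equation}\label{Lambda}
r^2\Lambda\to0,\qquad s/r\le r\Lambda,\qquad P_iV_i\le r\Lambda,\qquad w_i/\sqrt{V_i}\le r\Lambda\ \text{ for good }i .
\end{equation}
Apply Lemma \ref{doubling} and set
\[
\Pi=w_1|p_1|+w_2|p_2|=\Lambda(|\Delta_1|+|\Delta_2|),\qquad\Omega=r\Lambda(1+\Gamma).
\]

\emph{Step 1: $\Pi$ dominates the error terms.} Since $\nu(|u|>r)\le s^2/r^2$, the Cauchy--Schwarz inequality gives
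\begin{equation}\label{CS}
\int_{|u|>r}|G|\,d\nu\le r\Lambda\Gamma,\qquad\frac1r\int_{|u|\le r}|u||G|\,d\nu\le r\Lambda\Gamma .
\end{equation}
Split $J_i$ at $|u|=r$ and use \eqref{Da}. For $i=1,2$, we get $|J_i|\le P_iV_i+r\Lambda\Gamma+|p_i|E_i\le\Omega+\Pi$. As $\tr P\le2\Lambda$ and $|\Delta|\le\Pi/\Lambda$, it follows that
\[
Q\le5\Pi^2/\Lambda+\Omega^2/\Lambda=5\Pi^2/\Lambda+r^2\Lambda(1+\Gamma)^2 .
\]
By \eqref{Db}, the last term is $o(Q)$. Hence $1+\Gamma^2\le CQ\le C'\Pi^2/\Lambda$. In particular $\Pi>0$. Since $\Pi/\Lambda\to0$, we obtain
\begin{equation}\label{small}
\sqrt\Lambda\,(1+\Gamma)\le C\Pi,\qquad\Omega=o(\Pi),\qquad Q=o(\Pi).
\end{equation}
Set $\pi_i=w_ip_i/\Pi$, so that $|\pi_1|+|\pi_2|=1$.

\smallskip\emph{Step 2: one coordinate at a time.} If $w_i$ is constant, then $|p_i|\le(P_i\,P[\Delta])^{1/2}=o(\sqrt\Lambda)$, so $\pi_i\to0$. If $i$ is good, we use that $\nu_i$ is carried by the $i$-th half-axis:
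\[
|p_i|V_i=\Big|\int_{|u|\le r}|u|\,(p\cdot u)\,\nu_i(du)\Big|\le\Gamma\sqrt{V_i}+rP_iV_i .
\]
Thus $w_i|p_i|\le\Omega$ by \eqref{Lambda}, and again $\pi_i\to0$. In case (I), this is already a contradiction.

\smallskip\emph{Step 3: case (II).} The jumps have nonnegative coordinates, so $\int_{|u|\le r}u_i^2\,d\nu\le rS_i\le rT_i$. Therefore
\begin{equation}\label{quad}
\rho\int_{|u|\le r}P[u]\,\nu(du)\le2r\Lambda .
\end{equation}
By \eqref{Da}, \eqref{CS} and \eqref{quad}, we have $\rho|p\cdot S|\le2\Omega=o(\Pi)$. With $t_i=S_i/T_i\in[0,1]$, this reads
\begin{equation}\label{first}
t_1\pi_1+t_2\pi_2\to0 .
\end{equation}
Let $\widehat D=\sum_kb_k(x)D^k$. The same three estimates give
\[
\rho\,\Big|p\cdot\widehat D+\sum_kb_k(x)J_k\Big|\le C\Omega .
\]
Since $w_i\to\infty$, we have $|p|=o(\Pi)$ and $\tr P=o(\Lambda)$. By \eqref{small}, the right side of \eqref{Dc} is then $o(\Pi)$. Hence $\rho\,p\cdot(S+\widehat D)=o(\Pi)$. By \eqref{close} and the positivity of the $D^k_i$, we have $|S_i+\widehat D_i-T_i|\le T_i/14$. We conclude that
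\begin{equation}\label{second}
|\pi_1+\pi_2|\le1/14+o(1).
\end{equation}

If some index $i$ is good, then $\pi_i\to0$ by Step 2. So $|\pi_1+\pi_2|\to1$, which contradicts \eqref{second}. Otherwise $|t_1-t_2|\ge1/6$. Now \eqref{first} and \eqref{second} give $|t_1-t_2||\pi_i|\le1/14+o(1)$ for $i=1,2$. Adding these two bounds yields $1/6\le1/7$, a contradiction. Hence $\oU=\uU$.
\end{proof}

\section{Pathwise uniqueness}

\subsection{The Osgood condition}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $Z$ and $\widehat Z$ be two solutions with the same noise and the same initial point in the open quadrant. Put $\Delta=\widehat Z-Z$, and let $\sigma_n$ be the first time that one of them leaves $(1/n,n)^2$. On this square, $a_k$ and $\sqrt{a_k}$ are Lipschitz.

The function $\varphi(\Delta)=1-\exp(-\sqrt{\eps^2+|\Delta|^2})$ satisfies $|\nabla\varphi|\le1$ and $|D^2\varphi|\le C/|\Delta|$, uniformly in $\eps$. Hence
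\[
|\varphi(\Delta\pm u)-\varphi(\Delta)\mp u\cdot\nabla\varphi(\Delta)|\le C\big((|u|^2/|\Delta|)\wedge|u|\big).
\]
Before $\sigma_n$, the process $\Delta$ jumps by $\pm u$ with intensity at most $C|\Delta|\nu(du)$. In It\^o's formula, the jumps with $|u|\le1$ thus contribute at most $C\Psi(|\Delta|)$ to the drift of $\varphi(\Delta)$. The other jumps, the drifts and the Brownian terms contribute at most $C|\Delta|$. Let $\eps\to0$ and use the concavity of $\Psi$. The function $m(t)=\E(1\wedge|\Delta_{t\wedge\sigma_n}|)$ then satisfies $m(t)\le C\int_0^t\Psi(m(s))\,ds$. By \eqref{osgood} and Osgood's lemma, $m=0$.

The solutions therefore agree until they explode or reach an axis, which is absorbing. On an open half-axis the same computation applies with a single rate, and the origin is absorbing. This proves pathwise uniqueness. The proof also covers the truncated equations. These have strong solutions by the Yamada--Watanabe theorem \cite{Ku}, and letting $K\to\infty$ gives a strong solution up to $\Te$.
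\end{proof}

\subsection{A perturbed pair of solutions}

To prove Theorem \ref{counter}, we build approximate solutions which stay apart in the limit. This strategy was used for stable equations by Bass, Burdzy and Chen \cite{BBC}. Powers of the difference are the usual test functions in this setting, see \cite{Fo}. A dependence of pathwise uniqueness on the stable index was recently found for the stochastic heat equation with stable branching \cite{JYZZ}.

In this subsection $g$ is Lipschitz and $\int(|u|\wedge|u|^2)\,\nu(du)<\infty$. For two solutions of \eqref{simple} with the same Poisson measure and arbitrary initial points, put $\Delta=\widehat Z-Z$ and $\delta=g(\widehat Z)-g(Z)$. The pair $(Z,\Delta)$ makes the fully compensated jumps
\[
(u,0)\ \text{ at rate }(g(Z)-\delta^-)\nu(du),\qquad(u,-u)\ \text{ at rate }\delta^-\nu(du),\qquad(0,u)\ \text{ at rate }\delta^+\nu(du).
\]
Let $\cB$ be its generator. Such pairs exist, by (M1), (M2) and localization.

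Fix $r_0\in(0,1/4]$ and a continuous increasing concave function $\omega$ on $\R_+$. We assume that $\omega$ is $C^2$ on $(0,\infty)$, that $\omega(0)=0$ and that $\omega(\eps)/\eps\to\infty$ as $\eps\to0$. For $W(\Delta)=\omega(|\Delta|)$, we have
\begin{equation}\label{BW}
\cB W=\delta^+(\cL_3W)(\Delta)+\delta^-(\cL_3W)(-\Delta).
\end{equation}
For $\eps<r_0$, start a pair from $Z_0=(1,1)$ and $\Delta_0=(\eps,0)$, and set
\[
\sigma_0=1\wedge\inf\{t:|Z_t-Z_0|\ge r_0\},\qquad\sigma=\sigma_0\wedge\inf\{t:|\Delta_t|\ge r_0\}.
\]
Whenever $W(\Delta_t)\le\omega(\eps)/2$ at a time $t<\sigma$, we \emph{reset} $\Delta_t$ to $(\eps,0)$ and continue. The process $Z$ is not affected. Its law does not depend on $\eps$, by uniqueness in law.

Before $\sigma$, the process $\Delta$ stays away from $0$. So It\^o's formula applies, between resets, to continuous functions of linear growth which are $C^2$ on $\{\Delta\ne0\}$. Up to and including $\sigma$, we have $|Z|+|\Delta|\le C(1+J)$, where $J$ is the largest $|u|$ among the atoms with $s\le1$ and $\theta\le C$. This variable is integrable, and its law does not depend on $\eps$.

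\begin{lem}\label{reset}
Assume that $\cB W(Z_t,\Delta_t)\ge0$ for $t<\sigma$. If pathwise uniqueness holds for \eqref{simple}, then $\E W(\Delta_\sigma)\to0$ and $\PP(\sigma=\sigma_0)\to1$ as $\eps\to0$.
\end{lem}

\begin{proof}
Between resets, $W(\Delta_{\cdot\wedge\sigma})$ is a submartingale, and each reset increases it by at least $\omega(\eps)/2$. Stopping at the $n$-th reset and letting $n\to\infty$, we see that the expected number of resets is at most $C/\omega(\eps)$. The construction is thus well defined for all times. The total displacement caused by the resets has mean at most $2C\eps/\omega(\eps)$, which tends to $0$.

Up to this displacement, the nonnegative processes $Z$ and $\widehat Z$ are martingales, which gives compact containment. After localization, the argument of Proposition \ref{tight} shows that the pairs are tight and that their limit points solve the martingale problem for $\cB$. By (M1), a limit point is realized by two solutions of \eqref{simple} with the same Poisson measure, both started at $(1,1)$. Pathwise uniqueness thus implies $\sup_{t\le1}|\Delta_t|\to0$ in probability. Both claims follow, since $W(\Delta_\sigma)\le C(1+J)$ is uniformly integrable.
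\end{proof}

\subsection{Mutual fidelity}

\begin{proof}[Proof of Theorem \ref{counter}(i)]
Take $r_0=1/4$ and $W(\Delta)=|\Delta|^\gamma$, with $\gamma=(\alpha-1)^2/\alpha$. The function $\cL_3W$ is homogeneous of degree $\gamma-\alpha$. Apply Taylor's formula to the jumps $|u|\le1/2$. As $\alpha\uparrow2$, we find, uniformly on the unit circle,
\[
(2-\alpha)\cL_3W\longrightarrow\tfrac12(\partial_1^2+\partial_2^2)|\cdot|^{1/2}=\tfrac18 .
\]
By \eqref{BW}, for $\alpha$ close enough to $2$ there is thus $c>0$ with
\begin{equation}\label{lower}
\cB W\ge c\,|\delta|\,|\Delta|^{\gamma-\alpha}.
\end{equation}
This bound degenerates when $\delta=0$. We compensate for it by using the crossings of the diagonal, at which $\delta$ switches between $\Delta_1$ and $\Delta_2$.

The coordinate $\zeta=z_1-z_2$ evolves with generator $g(z)\mathcal S$, where $\mathcal S$ is the symmetric $\alpha$-stable generator on $\R$. Recall that $|\cdot|^{\alpha-1}$ is a multiple of its fundamental solution: $\mathcal S(|\cdot|^{\alpha-1}*m)=c_\alpha m$ for $m\in C_c^\infty$. Let $\chi$ be a smooth probability density supported in $[2,3]$. For $\Delta\ne0$, set $\varrho=|\Delta|^{1-1/\alpha}$ and
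\[
m_\Delta(v)=\frac{\Delta_1^2\,\chi(-v/\varrho)+\Delta_2^2\,\chi(v/\varrho)}{\varrho\,|\Delta|^2},\qquad\Xi(\zeta,\Delta)=\int|\zeta-v|^{\alpha-1}m_\Delta(v)\,dv .
\]
Also set $\Xi(\zeta,0)=|\zeta|^{\alpha-1}$. Note that $\varrho^{\alpha-1}=|\Delta|^\gamma$ and $\varrho|\Delta|=|\Delta|^{\alpha-\gamma}$, and that $\varrho\ge|\Delta|$ when $|\Delta|\le1$.

The function $m_\Delta$ is a probability density on $[-3\varrho,3\varrho]$. Its derivatives in $(v,\Delta)$ have zero integral. For $|\Delta|\le1$, those of order $j$ have $L^1$ norm at most $C|\Delta|^{-j}$. Since $\big||\zeta-v|^{\alpha-1}-|\zeta|^{\alpha-1}\big|\le|v|^{\alpha-1}$, we obtain
\begin{equation}\label{Xi}
\big|\Xi-|\zeta|^{\alpha-1}\big|\le C|\Delta|^\gamma,\qquad|\nabla_\Delta\Xi|\le C|\Delta|^{\gamma-1},\qquad|D^2_\Delta\Xi|+|\partial_\zeta\nabla_\Delta\Xi|\le C|\Delta|^{\gamma-2}.
\end{equation}
The first bound holds for all $\Delta$, and the others for $0<|\Delta|\le1$. With $\zeta'=\zeta+u_1-u_2$,
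\begin{align*}
\cB\Xi=c_\alpha g(z)m_\Delta(\zeta)&+\delta^+\int\big(\Xi(\zeta,\Delta+u)-\Xi(\zeta,\Delta)-u\cdot\nabla_\Delta\Xi(\zeta,\Delta)\big)\nu(du)\\
&+\delta^-\int\big(\Xi(\zeta',\Delta-u)-\Xi(\zeta',\Delta)+u\cdot\nabla_\Delta\Xi(\zeta,\Delta)\big)\nu(du).
\end{align*}
We estimate this before $\sigma$. By \eqref{Xi}, the integrands are bounded by $C|u|^2|\Delta|^{\gamma-2}$ for $|u|\le|\Delta|/2$, and by $C|u||\Delta|^{\gamma-1}$ otherwise. So the integrals are $O(|\Delta|^{\gamma-\alpha})$.

If $\zeta\ge2\varrho$, then $z$ and $z+\Delta$ both lie below the diagonal, and $\delta=\Delta_2$. Likewise, $\delta=\Delta_1$ if $\zeta\le-2\varrho$. Hence $m_\Delta(\zeta)\le C|\delta|/(\varrho|\Delta|)$ for all $\zeta$. Altogether,
\[
\cB\Xi\le C|\delta||\Delta|^{\gamma-\alpha}.
\]
At a reset, $W$ increases by at least $\eps^\gamma/2$, while $\Xi$ changes by at most $C\eps^\gamma$. By \eqref{lower}, for a large $C_1$ independent of $\eps$, the process $C_1W-\Xi$ is a submartingale up to $\sigma$, resets included. Its initial value is nonnegative. With \eqref{Xi}, this gives
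\[
\E|F_\sigma-M_\sigma|^{\alpha-1}\le C\,\E W(\Delta_\sigma).
\]
If pathwise uniqueness held, Lemma \ref{reset} would imply $F_{\sigma_0}=M_{\sigma_0}$ a.s. This is false, because with positive probability $\sigma_0$ is the time of a jump larger than $1$ of a single coordinate.
\end{proof}

\subsection{Sharpness of the Osgood condition}

\begin{proof}[Proof of Theorem \ref{counter}(ii)]
Sufficiency is Theorem \ref{strong}. Suppose that \eqref{osgood} fails, which forces $\alpha\ge1$. Take
\[
g(z)=4z_1\wedge4z_2\wedge\big((2-z_1)\vee\tfrac12\big).
\]
The second coordinates are constant, and $\delta=-\Delta_1$ before $\sigma$. With $x=|\Delta|$, formula \eqref{BW} becomes
\[
\cB W=x\int_0^1\big(\omega(|x-u|)-\omega(x)+u\omega'(x)\big)u^{-1-\alpha}\ell(u)\,du .
\]
It suffices to find $\omega$ and $r_0$ such that $\cB W\ge c>0$ for $0<x<r_0$. Indeed, we then have $\E W(\Delta_\sigma)\ge c\,\E\sigma$. Since $\E\sigma_0>0$, this is incompatible with the conclusion of Lemma \ref{reset}. Below we use Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT}.

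Let $1<\alpha<2$, and put $j(\gamma)=\int_0^\infty(|1-v|^\gamma-1+\gamma v)v^{-1-\alpha}dv$. For $\gamma=\alpha-1$, the integrand is the derivative of $\alpha^{-1}v^{-\alpha}\big(1-\alpha v-(1-v)|1-v|^{\alpha-1}\big)$. Hence $j(\alpha-1)=1/\alpha$. Choose $\gamma\in(0,\alpha-1)$ with $j(\gamma)>0$, and take $\omega(x)=x^\gamma$. Then $\cB W\sim j(\gamma)x^{1+\gamma-\alpha}\ell(x)\to\infty$ as $x\to0$.

Let $\alpha=1$, and put $D(x)=\int_x^1\ell(u)\,du/u$. As $x\to0$, $D(x)\to\infty$, since \eqref{osgood} fails. Moreover $D$ is slowly varying, $\ell=o(D)$ and $\Psi(x)\sim xD(x)$. Take $\omega(x)=\int_0^xdr/\Psi(r)$. By concavity of $\Psi$, we have $\omega(x)-\omega(y)\le x\Psi(x)^{-1}\log(x/y)$ for $y\le x$. We use this for $u\le2x$, and $\omega(|x-u|)\ge\omega(x)$ for $u>2x$. This gives
\[
\cB W\ge\frac x{\Psi(x)}\Big(\int_0^2\frac{\log|1-v|+v}{v^2}\,\ell(xv)\,dv+D(2x)\Big).
\]
The integral is $O(\ell(x))$, so the right side tends to $1$ as $x\to0$.
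\end{proof}

\appendix
\section{Facts on martingale problems}

Let $\cA=\sum_ka_k\cL_k$ be a finite sum on $\R^d$, with L\'evy generators $\cL_k$ and bounded continuous rates $a_k\ge0$. A solution of the martingale problem is a c\`adl\`ag process $Z$ such that $\varphi(Z_t)-\int_0^t\cA\varphi(Z_s)\,ds$ is a martingale for all $\varphi\in C_b^2$.
\begin{itemize}
\item[(M1)] It is equivalent to test only the functions $e^{i\lambda\cdot z}$. The laws of solutions are exactly the laws of weak solutions of any stochastic equation, driven by Brownian motions and Poisson measures, whose generator is $\cA$ \cite[II.2.42, III.2.26]{JS}.
\item[(M2)] Solutions exist for every initial law and are quasi-left continuous \cite[Theorems 4.5.4, 4.3.12]{EK}. By optional stopping, the conditional law of the future after a stopping time is almost surely a solution started from the current position, on the event that this time is finite.
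\item[(M3)] If the one-dimensional marginals are determined for every initial law, then the problem is well posed \cite[Theorem 4.4.2]{EK}.
\item[(M4)] For an open set $O$, stop at $\inf\{t:Z_t\notin O\text{ or }Z_{t-}\notin O\}$. If the problem is well posed, so is the stopped problem. Conversely, uniqueness for the stopped problems in a countable open cover, for all initial laws, implies uniqueness \cite[Theorems 4.6.1, 4.6.2]{EK}. The same holds on a closed invariant subset of $\R^d$.
\end{itemize}

\section{The Osgood condition and hypothesis (F6)}

Put $V(a)=\int_{|u|\le a}|u|^2\,d\nu$ and $D(a)=\int_{a<|u|\le1}|u|\,d\nu$. Applied to the jump sizes, hypothesis (F6) of \cite{BCMS} says that $V(a_n)e^{\eps_0D(a_n)}\to0$ for some $\eps_0>0$ and some sequence $a_n\to0$. In \cite[Proposition 3.5]{BCMS}, the corresponding integrals are written over sets which omit the axes. We read that condition as (F6), for which the proof is given. The axes do have to be counted, by Theorem \ref{counter}.

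\begin{lem}
Hypothesis (F6) implies \eqref{osgood}, and the converse is false.
\end{lem}

\begin{proof}
For every $a\le1$, we have $\Psi(r)\le V(a)+r(1+D(a))$. So, for every $b>0$,
\[
\int_0^b\frac{dr}{\Psi(r)}\ge\frac{\log b-\log V(a_n)}{1+D(a_n)} .
\]
Under (F6), $-\log V(a_n)-\eps_0D(a_n)\to\infty$, and the right side is at least $\eps_0$ for large $n$. As $b$ is arbitrary, the integral diverges at $0$.

For the density $u^{-2}\log\log(e^e/u)$ on $(0,1]$, we have $V(a)\sim a\log\log(1/a)$ and $D(a)\sim\log(1/a)\log\log(1/a)$. Thus \eqref{osgood} holds and (F6) fails.
\end{proof}

\end{document}
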